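\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ex}{{\textstyle\bigwedge}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\title[Syzygies of the relative canonical ideal]{Syzygies of the relative canonical ideal of the Artin-Schreier-Kummer-Witt family}
\author{Claude}
\date{Autonomous unpublished manuscript}

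\begin{document}

\begin{abstract}
Charalambous, Karagiannis and Kontogeorgis found generators for the canonical ideal of the Artin-Schreier-Kummer-Witt family of degree $p$ and conductor $m$. We extend their theorem from generators to syzygies of every order. For all $p,m\geq3$ we construct an explicit isomorphism between the Koszul homology of the relative canonical ring and that of a monomial curve. It yields a minimal generating set, with no exceptional cases, and a simplicial formula for all Betti numbers of all fibres. When $\min(p,m)\leq5$ we evaluate the whole Betti table in closed form and show that it is the same in characteristics $0$ and $p$. For every $p$ we do this for the first $2(m-1)/p-(p-1)/2$ steps of the resolution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Canonical syzygies}
Let $X$ be a smooth projective non-hyperelliptic curve of genus $g\geq3$ over an algebraically closed field. Its canonical ring is a graded module over $\Sym\,H^0(X,\Omega_X)$, and the Betti number $\beta_{i,j}$ counts the generators of degree $j$ in the $i$-th term of its minimal free resolution. We write $a_n=\beta_{n,n+1}$. The following facts are classical and hold in every characteristic, see \cite{SD} and \cite[Chapter 9]{Eis}.

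\begin{theorem}\label{classical}
\leavevmode
\begin{enumerate}
\item The canonical ring is generated in degree $1$.
\item Apart from $\beta_{0,0}=\beta_{g-2,g+1}=1$, only $\beta_{i,i+1}$ and $\beta_{i,i+2}$ with $1\leq i\leq g-3$ can be non-zero, and $\beta_{i,i+2}=a_{g-2-i}$.
\item For $1\leq n\leq g-2$,
\[a_n-a_{g-1-n}=\binom{g-1}{n-1}\frac{(g-1-n)(g-1-2n)}{n+1}.\]
\end{enumerate}
\end{theorem}

Thus the table is determined by the numbers $a_n$ with $n\geq\lfloor g/2\rfloor$. These depend on the curve and may jump under specialization.

\subsection{The Bertin-M\'ezard family}\label{family}
Let $k$ be an algebraically closed field of characteristic $p$, let $\zeta$ be a primitive $p$-th root of unity and put $\lambda=\zeta-1$. Let $m=pq-\ell$ with $1\leq\ell\leq p-1$. Set
\[R=W(k)[\zeta][[x_1,\ldots,x_q]],\qquad a(x)=x^q+x_1x^{q-1}+\cdots+x_q,\]
where $x_q$ is replaced by $0$ if $\ell\neq1$. Bertin and M\'ezard \cite{BM} constructed a smooth projective curve $\cX$ over $R$, of genus $g=(p-1)(m-1)/2$, with generic fibre
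\begin{equation}\label{model}
y^p=\lambda^px^\ell+a(x)^p,\qquad y=a(x)(\lambda X+1),
\end{equation}
and closed fibre $X^p-X=x^{-m}$. If $p=2$ or $m\leq2$ there is no canonical embedding, so we assume throughout that $p,m\geq3$. We write
\[\cA=\bigoplus_{n\geq0}H^0(\cX,\Omega_{\cX/R}^{\otimes n}),\qquad S=\Sym_R\,\cA_1,\qquad I_\cX=\ker(S\to\cA).\]

The main theorem of Charalambous, Karagiannis and Kontogeorgis \cite{CKK} lists quadrics which generate $I_\cX$. The list is not minimal. Its proof goes through Petri's theorem, so it does not reach the cases $\min(p,m)=3$ and $(p,m)=(5,4)$, in which quadrics do not suffice. The present paper deals with all cases and with the entire resolution of $I_\cX$.

\subsection{Syzygies in families}
Over a field, Castryck and Cools \cite{CC} gave minimal generators for the canonical ideal of a smooth curve on a toric surface. St\"ohr \cite{St} obtained the canonical quadrics of a curve with symmetric Weierstrass semigroup by deforming those of a monomial curve. Relative canonical ideals are studied further in \cite{KT}, and the Betti numbers of the fibres over a principal ideal domain are compared in \cite{CKKK}.

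For higher syzygies the closest work is that of Castryck, Cools, Demeyer and Lemmens \cite{CCDL}. In characteristic $0$ they express the Betti table of a curve with a given Newton polygon through that of a toric surface, provided that the surface is Gorenstein weak Fano or that its polygon has at least $g/2+1$ boundary points. They ask whether the table is always independent of the equation of the curve. Our comparison theorem uses their idea that multiples of linear forms act trivially on Koszul homology, but it needs neither hypothesis and holds over any ring.

To compute the numbers themselves we follow Schreyer \cite{Sch86,Sch89} and work relative to a scroll. For pentagonal curves this leaves the rank of one family of maps undetermined; Bopp \cite{Bo} showed that this rank need not be maximal, even for general curves. For our family we compute the relevant ranks exactly. Results on Green's conjecture, such as the recent theorem of Geiger and Kretschmer \cite{GK} for anticanonical rational surfaces, address a different question, namely which entries of the table vanish.

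\subsection{Outline}
Section \ref{sec:rank} contains a formula, valid in every characteristic, for the rank of a $1$-generic matrix over an exterior algebra. In Section \ref{sec:ring} we realize $\cA$ as a Veronese subring of a weighted hypersurface ring.

The main result, Theorem \ref{main}, is in Section \ref{sec:syz}. It states that
\[\Tor_i^S(\cA,R)_j\cong\bigoplus_s\widetilde H_{i-1}(\Delta_{j,s};R)\]
for all $i,j$, and likewise after any base change. Here the $\Delta_{j,s}$ are simplicial complexes defined by the numerical semigroup $\langle p,m\rangle$. In particular the Betti table of a fibre depends only on $p$, $m$ and the characteristic of its ground field. The isomorphism is explicit on cycles, and its case $i=1$ gives the minimal generating set of Corollary \ref{generators}.

In Section \ref{sec:scroll} we express the numbers $a_n$ through vector bundles on $\mathbb P^1$, and in Section \ref{sec:betti} we evaluate them. Put $d=\min(p,m)$ and $e=\max(p,m)$. Theorem \ref{five} gives the complete Betti table when $d\leq5$, hence for every conductor when $p=5$. It shows that the minimal resolution over $R$ then specializes to the minimal resolution of every fibre. For arbitrary $d$, Theorem \ref{range} gives the columns $i<2(e-1)/d-(d-1)/2$, and these too agree on all fibres.

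One would like to know whether the tables in characteristics $0$ and $p$ always agree. We do not settle this for $d\geq6$. Theorem \ref{main} shows that it is equivalent to the absence of $p$-torsion in the integral homology of the $\Delta_{j,s}$.

\section{A rank formula over the exterior algebra}\label{sec:rank}

For integers $i,r,\alpha,\gamma\geq0$ we put
\begin{equation}\label{defE}
E_i(r,\alpha,\gamma)=
\begin{cases}
\displaystyle\alpha\binom{r}{i-1},&\text{if }\gamma=0,\\[3mm]
\displaystyle\sum_{\nu=\gamma+1}^{i}(-1)^{\nu-\gamma-1}\binom{\nu-2}{\gamma-1}\binom{\alpha+\nu-1}{\nu}\binom{r}{i-\nu},&\text{if }\gamma\geq1.
\end{cases}
\end{equation}
The hypothesis of the next proposition is the $1$-genericity familiar from Green's linear syzygy theorem \cite{Gr99}. The proof uses the geometric technique of Kempf and Weyman \cite{We}.

\begin{proposition}\label{rank}
Let $U,A,G$ be vector spaces of dimensions $r,\alpha,\gamma$ over an algebraically closed field. Let $\rho:A\to U\otimes G$ be a linear map such that $(1\otimes\eta)\rho:A\to U$ is injective for every non-zero $\eta\in G^*$. Then, for $i\geq1$, the kernel of
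\[\Phi_i:\Ex^{i-1}U\otimes A\longrightarrow\Ex^iU\otimes G,\qquad \xi\otimes a\longmapsto\xi\wedge\rho(a),\]
has dimension $E_i(r,\alpha,\gamma)$.
\end{proposition}

\begin{proof}
This is clear for $\gamma=0$. Otherwise consider the projective space $\mathbb P^{\gamma-1}$ with $H^0(\cO(1))=G$. By hypothesis, $\rho$ makes $A\otimes\cO(-1)$ a subbundle of $U\otimes\cO$. Let $\mathcal T$ be the quotient. Writing $D^\nu$ for divided powers, we have the exact complex
\[0\to\mathcal C^{-i}\to\cdots\to\mathcal C^{0}\to(\Ex^i\mathcal T)(1)\to0,\qquad
\mathcal C^{-\nu}=\Ex^{i-\nu}U\otimes D^\nu A\otimes\cO(1-\nu).\]
Exactness holds in every characteristic, since after a local splitting the complex is a sum of duals of strands of a Koszul complex. On global sections, $\mathcal C^{-1}\to\mathcal C^0$ is $\Phi_i$. If $\gamma=1$, the complex is an exact sequence of vector spaces, and the formula follows from $\dim D^\nu A=\binom{\alpha+\nu-1}{\nu}$.

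Let $\gamma\geq2$. The first page of the hypercohomology spectral sequence of $\mathcal C^\bullet$ has two rows. The row of $H^0$ is the map $\Phi_i$, in total degrees $-1$ and $0$. The row of $H^{\gamma-1}$ has terms only for $\nu\geq\gamma+1$, in total degrees $\gamma-1-\nu\leq-2$. As $\mathcal C^\bullet$ resolves a sheaf, the abutment vanishes in negative degrees. The only possible higher differential goes from the term $\nu=\gamma+1$ of the upper row to $\ker\Phi_i$. Hence the upper row is exact except at this term, where its homology is isomorphic to $\ker\Phi_i$. Since $h^{\gamma-1}(\cO(1-\nu))=\binom{\nu-2}{\gamma-1}$, the alternating sum of the dimensions in this row is (\ref{defE}).
\end{proof}

\section{The canonical ring of the relative curve}\label{sec:ring}

\subsection{Weighted hypersurfaces}
Put
\[D=2g-2=pm-p-m-1,\qquad \Gamma=p\mathbb N+m\mathbb N,\qquad\Gamma_n=\{s\in\Gamma:s\leq nD\}.\]
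Each $s\in\Gamma$ is uniquely of the form $pi+mc$ with $i\geq0$ and $0\leq c<p$. The semigroup $\Gamma$ has $g$ gaps, the largest being $2g-1$. Therefore
\begin{equation}\label{count}
|\Gamma_1|=g,\qquad|\Gamma_n|=(2n-1)(g-1)\quad\text{for }n\geq2.
\end{equation}

\begin{definition}\label{admissible}
Let $R'$ be a commutative ring and let $T=R'[t,u,z]$. We consider two types of grading on $T$, the second only when $m=pq-1$. Each comes with integers $\delta,\theta$ and a binomial $F_0$ of degree $\delta$:
\[
\begin{array}{c|c|c|c|c}
\text{type}&\deg(t,u,z)&\delta&\theta&F_0\\\hline
\mathrm{I}&(1,p,m)&pm&D&z^p-u^m\\
\mathrm{II}&(1,1,q)&pq&(p-1)q-2&z^p-tu^m
\end{array}
\]
A monomial of degree $\delta$ is a \emph{tail monomial} if it is divisible by $t$ (type I) or different from $z^p$ (type II). A form $F$ is \emph{admissible} if $F-F_0$ is a linear combination of tail monomials. In that case we set
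\[B(F)=\bigoplus_{n\geq0}(T/FT)_{n\theta}.\]
\end{definition}

\begin{lemma}\label{basis}
After setting $t=1$, the module $B(F)_n$ is free with basis the monomials $u^iz^c$ such that $0\leq c<p$ and $pi+mc\in\Gamma_n$.
\end{lemma}

\begin{proof}
The form $F$ is monic of degree $p$ in $z$, so the monomials of degree $n\theta$ with $c<p$ are a basis. This settles type I. In type II we have $D=p\theta$ and $pi+mc=p(i+qc)-c$. For $0\leq c<p$ the condition $pi+mc\leq nD$ is thus equivalent to $i+qc\leq n\theta$.
\end{proof}

Since $\theta<\delta$, the module $V=B(F)_1=T_\theta$ does not depend on $F$. We denote its basis monomials by $W_s$, where $s=pi+mc\in\Gamma_1$. All the rings $B(F)$ are algebras over $\Sym\,V$. Moreover $R'[u,z]/(z^p-u^m)$ is the semigroup ring of $\Gamma$. Hence, in both types, $B(F_0)$ is the semigroup ring of
\begin{equation}\label{semigroup}
\{(n,s):n\geq0,\ s\in\Gamma_n\}.
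\end{equation}
This is the coordinate ring of the canonical monomial curve of $\Gamma$.

\subsection{The equation of the family}
Each $\cA_n$ is a free $R$-module whose formation commutes with base change. By Riemann-Roch and (\ref{count}), its rank is $|\Gamma_n|$. Karanikolopoulos and Kontogeorgis \cite{KK} (see also \cite[Section 7]{CKK}) proved that $\cA_1$ has the basis
\begin{equation}\label{KKbasis}
x^N(a(x)X)^{p-1-\mu}\,y^{1-p}dx,\qquad1\leq\mu\leq p-1,\quad\lfloor\mu\ell/p\rfloor\leq N\leq\mu q-2.
\end{equation}
Put
\[u=1/x,\qquad z=u^qa(x)X,\qquad\omega=x^{(p-1)q-2}y^{1-p}dx.\]
Then (\ref{KKbasis}) equals $u^iz^c\omega$ with $c=p-1-\mu$ and $i=\mu q-2-N$. The bounds on $N$ become $0\leq i\leq\lceil\mu m/p\rceil-2$, that is, $i\geq0$ and $pi+mc\leq D$. Taking $R'=R$, we may therefore identify $\cA_1$ with $V$ and $S$ with $R[W_s:s\in\Gamma_1]$.

The basis contains $\omega$, $u\omega$ and $z\omega$. So the canonical map of each fibre is birational, and no fibre is hyperelliptic. By Theorem \ref{classical}(1) and Nakayama's lemma, $S\to\cA$ is onto.

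With $\tilde a(u)=u^qa(1/u)$, equation (\ref{model}) becomes
\begin{equation}\label{equation}
z^p-u^m+\sum_{c=1}^{p-1}\lambda^{c-p}\binom pc\tilde a(u)^{p-c}z^c=0.
\end{equation}
Its coefficients lie in $R$, because $p\lambda^{1-p}$ is a unit. If $\ell\neq1$ we use the grading of type I. Then $\deg_u\tilde a\leq q-1$ and $p(q-1)<m$, so every monomial in the sum has degree less than $pm$. If $\ell=1$ we use type II, and every monomial in the sum has degree at most $pq$ and differs from $z^p$. In both cases, homogenizing the left side of (\ref{equation}) with $t$ gives an admissible form $F_\cX$.

\begin{proposition}\label{identify}
There is an isomorphism of graded $S$-algebras $\cA\cong B(F_\cX)$.
\end{proposition}

\begin{proof}
Send $b\in B(F_\cX)_n$ to the rational differential $b(1,u,z)\,\omega^{\otimes n}$ on the generic fibre. This map is multiplicative. It is injective by Lemma \ref{basis}, since $z$ has degree $p$ over the field of rational functions in $u$. Its image contains $\cA_1$, hence all of $\cA$. We obtain inclusions $\cA_n\subseteq B(F_\cX)_n$ of free modules of equal rank.

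The same formula maps $B(F_\cX)_n\otimes k$ to the rational $n$-differentials on the closed fibre. Its composite with $\cA_n\otimes k\to B(F_\cX)_n\otimes k$ is the inclusion of the regular $n$-differentials, as one checks on monomials in the $W_s$. So $\cA_n\otimes k\to B(F_\cX)_n\otimes k$ is injective, hence bijective, and Nakayama's lemma applies.
\end{proof}

\section{The syzygies of the relative curve}\label{sec:syz}

We use the squarefree divisor complexes \cite{BH} of the semigroup (\ref{semigroup}).

\begin{definition}
For $j,s\geq0$ let
\[\Delta_{j,s}=\Big\{\sigma\subseteq\Gamma_1\;:\;s-\sum_{s'\in\sigma}s'\in\Gamma_{j-|\sigma|}\Big\}.\]
For a field $\kappa$ put $\beta_{i,j}(\kappa)=\sum_s\dim_\kappa\widetilde H_{i-1}(\Delta_{j,s};\kappa)$.
\end{definition}

\begin{theorem}\label{main}
Let $p,m\geq3$.
\begin{enumerate}[(i)]
\item For every $R$-algebra $R'$ and all $i,j$,
\[\Tor_i^{S\otimes_RR'}(\cA\otimes_RR',R')_j\cong\bigoplus_s\widetilde H_{i-1}(\Delta_{j,s};R').\]
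\item Every fibre of $\cX$ of characteristic $0$ has Betti numbers $\beta_{i,j}(\mathbb Q)$. Every fibre of characteristic $p$ has Betti numbers $\beta_{i,j}(\mathbb F_p)$, and so does the minimal graded free resolution of $\cA$ over $S$.
\item Let $t_{i,j}$ be the number of cyclic summands in the $p$-primary torsion subgroup of $\bigoplus_s\widetilde H_{i-1}(\Delta_{j,s};\mathbb Z)$. Then
\[\beta_{i,j}(\mathbb F_p)-\beta_{i,j}(\mathbb Q)=t_{i,j}+t_{i-1,j}.\]
\end{enumerate}
\end{theorem}

The proof rests on the following property of tail monomials.

\begin{lemma}\label{divide}
Every tail monomial $\tau$ factors as $\tau=v_\tau\tau'$, where $v_\tau$ is a monomial of degree $\theta$.
\end{lemma}

\begin{proof}
Write $\tau=t^au^iz^c$. In type I it suffices to find a divisor $\tau'$ of degree $\delta-\theta=1+p+m$. If $i,c\geq1$, take $\tau'=tuz$. If $c=0$, then $a=p(m-i)$ is positive, so $a\geq p$. In that case $t^au^i$ has divisors of every degree from $0$ to $\delta$. If $i=0$, then $a\geq m$ and the same argument applies.

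In type II the claim is trivial for $q=1$. For $q\geq2$ put $c'=\min(c,p-2)$. Since $c\leq p-1$,
\[0\leq\theta-qc'=(p-1-c')q-2\leq(p-c)q=a+i.\]
Let $v_\tau$ be the product of $z^{c'}$ and a divisor of $t^au^i$ of degree $\theta-qc'$.
\end{proof}

We return to an arbitrary ring $R'$. For a graded module $M$ over $\Sym\,V$, let $K(M)=\Ex^\bullet V\otimes M$ be its Koszul complex, with differential $\partial$. Its homology at $\Ex^iV\otimes M_{j-i}$ is $\Tor_i(M,R')_j$. We apply this to
\[M=\bigoplus_nT_{n\theta},\qquad M'=\bigoplus_nT_{n\theta-\delta}.\]
Given an admissible form $F=F_0+\sum_\tau c_\tau\tau$, choose factorizations as in Lemma \ref{divide} and define
\begin{equation}\label{homotopy}
h:\Ex^{i-1}V\otimes M'_{n+1}\to\Ex^iV\otimes M_n,\qquad h(\xi\otimes w)=\sum_\tau c_\tau\,(v_\tau\wedge\xi)\otimes\tau'w.
\end{equation}

\begin{proposition}\label{transfer}
For all $i$ there is a graded isomorphism
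\[\Tor_i(B(F_0),R')\longrightarrow\Tor_i(B(F),R').\]
If a class on the left is represented by $f\in K_i(M)$ with $\partial f=F_0b$, then its image is represented by $f+h(b)$.
\end{proposition}

\begin{proof}
Since $F$ is monic in $z$, the sequence $0\to M'\xrightarrow{F}M\to B(F)\to0$ is exact. Consider the mapping cone
\[C(F)_i=K_i(M)\oplus K_{i-1}(M'),\qquad\partial_F(f,b)=(\partial f+Fb,-\partial b).\]
The map $(f,b)\mapsto f\bmod F$ is a quasi-isomorphism from $C(F)$ to $K(B(F))$, and likewise for $F_0$.

For $v\in V$ we have $\partial(v\wedge\xi)=v\xi-v\wedge\partial\xi$. Hence $\partial h+h\partial$ is multiplication by $\sum c_\tau v_\tau\tau'=F-F_0$. The graded bijection $\Psi(f,b)=(f-h(b),b)$ therefore satisfies
\[\partial_F\Psi(f,b)=(\partial f-\partial h(b)+Fb,-\partial b)=(\partial f+F_0b+h(\partial b),-\partial b)=\Psi\partial_{F_0}(f,b).\]
So $\Psi$ is an isomorphism of complexes $C(F_0)\to C(F)$. Finally, if $\partial f=F_0b$, then $\partial b=0$. Thus $(f,-b)$ is a cycle, and $\Psi$ sends it to $(f+h(b),-b)$.
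\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{identify} and \ref{transfer}, the left side of (i) is the homology of $K(B(F_0))$ over $R'$. This complex is graded by the semigroup (\ref{semigroup}). In bidegree $(j,s)$ and homological degree $i$ it has one basis element for each face $\sigma\in\Delta_{j,s}$ with $|\sigma|=i$, and $\partial$ is the simplicial boundary. This proves (i).

Taking $R'$ to be a residue field gives the assertions of (ii) on fibres. As $\cA$ is free over $R$, its minimal resolution over $S$ remains exact and minimal after tensoring with $k$. This gives the rest of (ii). Part (iii) is the universal coefficient theorem.
\end{proof}

We now spell out the cases $i=0$ and $i=1$. Since $\cA\otimes k$ is generated in degree $1$, Proposition \ref{transfer} for $i=0$ shows that the semigroup (\ref{semigroup}) is generated in degree $1$. Over $R$ we thus have $B(F_0)=S/I_0$ for a toric ideal $I_0$, and
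\[I_0/S_+I_0\cong\Tor_1(B(F_0),R)\cong\bigoplus_{j,s}\widetilde H_0(\Delta_{j,s};R).\]
For each $(j,s)$ and each connected component of $\Delta_{j,s}$, choose a monomial of $S$ of bidegree $(j,s)$ whose variables are indexed by vertices of that component. In each bidegree subtract one of the chosen monomials from the others. The resulting set $G_0$ of binomials is a basis of $I_0/S_+I_0$.

If $f\in G_0$ has degree $j$, its image in $T_{j\theta}$ equals $F_0b_f$ for a unique $b_f$. Write $F_\cX=F_0+\sum c_\tau\tau$, and let $[\tau'b_f]\in S_{j-1}$ be any form with the same image in $\cA_{j-1}$ as $\tau'b_f$. For $j=2$ this is just the linear form $\tau'b_f\in V$.

\begin{corollary}\label{generators}
For all $p,m\geq3$, the forms
\[f+\sum_\tau c_\tau\,v_\tau\,[\tau'b_f],\qquad f\in G_0,\]
are a minimal generating set of $I_\cX$. They specialize to a minimal generating set on every fibre.
\end{corollary}

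\begin{proof}
The isomorphism $I_\cX/S_+I_\cX\cong\Tor_1(\cA,R)$ sends $\sum W_sf_s$ to the class of $\sum W_s\otimes f_s$, and likewise for $I_0$. So the displayed forms represent the images of the elements of $G_0$ under the isomorphism of Proposition \ref{transfer}. They are therefore a basis of $I_\cX/S_+I_\cX$. The same argument applies over each residue field of $R$.
\end{proof}

\begin{remark}
In type I, Proposition \ref{transfer} uses only that $p$ and $m$ are coprime. For a smooth affine curve given by $z^a-u^b$ plus terms of lower weight, with $a,b\geq3$ coprime, the divisor $(2g-2)P_\infty$ is canonical and $B(F)$ is the canonical ring. So all such curves over a given field have the same Betti table. This answers the question of \cite{CCDL} for the triangle with vertices $(0,0)$, $(b,0)$, $(0,a)$.
\end{remark}

\section{The monomial curve and its scroll}\label{sec:scroll}

Fix an algebraically closed field $\kappa$. Let $C$ be the ring $B(F_0)$ over $\kappa$, and write $\Tor_i(-)$ for $\Tor_i^{\Sym V}(-,\kappa)$. Thus $a_n=\beta_{n,n+1}(\kappa)=\dim\Tor_n(C)_{n+1}$. Put
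\[d=\min(p,m),\qquad e=\max(p,m),\qquad r=g-d+1.\]
After exchanging $u$ and $z$ if necessary, $C_n$ is the subspace of $\kappa[u,z]/(z^d-u^e)$ spanned by the monomials $u^iz^c$ of weight $di+ec\leq nD$.

\subsection{Reduction to the projective line}
Regard $u$ as a coordinate on $\mathbb P^1$, and $\cO(b)$ as the sheaf of rational functions $\cO(b\cdot\infty)$. With formal symbols $y_c$ put
\[\cE=\bigoplus_{c=0}^{d-2}\cO(\varepsilon_c)\,y_c,\qquad\varepsilon_c=\Big\lfloor\frac{D-ec}{d}\Big\rfloor=\Big\lceil\frac{(d-1-c)e}{d}\Big\rceil-2\geq0.\]
The substitution $y_c\mapsto z^c$ identifies $H^0(\cE)$ with $V$. In the evaluation sequence
\begin{equation}\label{evaluation}
0\longrightarrow\cM\longrightarrow V\otimes\cO\longrightarrow\cE\longrightarrow0
\end{equation}
the bundle $\cM$ has rank $r$ and no cohomology. Hence $\cM=U\otimes\cO(-1)$ with $\dim U=r$.

Let $\cJ_n\subseteq\Sym^n\cE$ be the kernel of the substitution $y_c\mapsto z^c$, with values in the polynomial ring $\kappa(u)[z]$. At the generic point, $\bigoplus\cJ_n$ is the ideal of a rational normal curve. It is generated by the $2\times2$ minors of
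\begin{equation}\label{matrix}
\begin{pmatrix}y_0&y_1&\cdots&y_{d-3}\\y_1&y_2&\cdots&y_{d-2}\end{pmatrix}.
\end{equation}
Using the Koszul differentials, define the vector bundles
\[\cW_i=\ker\big(\Ex^iV\otimes\cJ_2\to\Ex^{i-1}V\otimes\cJ_3\big),\qquad
\cN_\nu=\ker\big(\Ex^\nu\cE\otimes\cJ_2\to\Ex^{\nu-1}\cE\otimes\cJ_3\big).\]

\begin{proposition}\label{reduction}
If $n>(d-3)\left(\frac e2-1-\frac2d\right)$, then
\[a_n=n\binom r{n+1}+h^0(\cW_{n-1}).\]
\end{proposition}

\begin{proof}
Let $P=\bigoplus H^0(\Sym^j\cE)$, $J=\bigoplus H^0(\cJ_j)$ and $Q=P/J$. The ring $P$ is the coordinate ring of a rational normal scroll of degree $r$, and is resolved by an Eagon-Northcott complex \cite[Section 1]{Sch86}. So $\dim\Tor_n(P)_{n+1}=n\binom r{n+1}$ and $\Tor_{n-1}(P)_{n+1}=0$. Since $J_0=J_1=0$, we have $\Tor_n(J)_{n+1}=0$ and $\Tor_{n-1}(J)_{n+1}=H^0(\cW_{n-1})$. The long exact sequence shows that $\Tor_n(Q)_{n+1}$ has the dimension in the statement.

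Let $N$ be the kernel of the surjection $Q\to C$. As $N_0=N_1=0$, it remains to show that
\[\Tor_{n-1}(N)_{n+1}=\ker\big(\Ex^{n-1}V\otimes N_2\to\Ex^{n-2}V\otimes N_3\big)\]
vanishes. The elements of $Q_2$ are polynomials in $u,z$ of weight at most $2D$ and of degree at most $2d-4$ in $z$. An element of $N_2$ is thus the product of $z^d-u^e$ and a polynomial of weight at most $2D-de$ and of degree at most $d-4$ in $z$. Hence
\[\dim N_2\leq\sum_{c=0}^{d-4}\Big(1+\frac{2D-de-ec}{d}\Big)=(d-3)\Big(\frac e2-1-\frac2d\Big),\]
and so $\dim N_2\leq n-1$.

We conclude by Green's vanishing argument \cite[Theorem 3.a.1]{Gr84}. Using determinants, view an element of the kernel as a polynomial $f(P_1,\ldots,P_{n-1};P_0)$ in $n$ points of the $(u,z)$-plane, alternating in $P_1,\ldots,P_{n-1}$. The condition $\partial f=0$ says that the element $f(P_1,\ldots,P_{n-1};\cdot)$ of $N_2$ vanishes at $P_1,\ldots,P_{n-1}$. No non-zero element of $N_2$ vanishes at $n-1\geq\dim N_2$ general points, so $f=0$.
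\end{proof}

\subsection{A filtration of $\cW_i$}

\begin{lemma}\label{filtration}
The bundle $\cW_i$ has an increasing filtration with successive quotients
\[\Ex^{i-\nu}U\otimes\cN_\nu(\nu-i),\qquad\nu=0,1,\ldots,i.\]
\end{lemma}

\begin{proof}
The sequence (\ref{evaluation}) filters $\Ex^iV\otimes\cO$ with quotients $\Ex^{i-\nu}\cM\otimes\Ex^\nu\cE$, and we take the induced filtration on $\cW_i$. Locally $V\otimes\cO=\cM\oplus\cE$, and $\cM$ acts as zero on $\bigoplus\cJ_n$. The map defining $\cW_i$ is then the direct sum, up to signs, of the maps defining $\cN_\nu$ tensored with $\Ex^{i-\nu}\cM$. So the quotients are $\Ex^{i-\nu}\cM\otimes\cN_\nu$.
\end{proof}

We grade $\cN_\nu$ by giving $y_c$ degree $c$, and call this the $z$-degree.

\begin{lemma}\label{degrees}
If $\nu>d-4$, then $\cN_\nu=0$. For all $\nu$, the bundle $\cN_\nu$ embeds in a direct sum of line bundles of degree at most
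\[\frac1d\left((\nu+2)D-e\binom{\nu+2}{2}-e\right).\]
\end{lemma}

\begin{proof}
The generic stalk of $\cN_\nu$ is the space of generators of the $(\nu+1)$-st term of the Eagon-Northcott complex of (\ref{matrix}). It has a basis indexed by $\nu+2$ columns $0\leq c_0<\cdots<c_{\nu+1}\leq d-3$ and an integer $0\leq j\leq\nu$. The $z$-degree of such an element is $c_0+\cdots+c_{\nu+1}+1+j$. This gives the first claim, and shows that all $z$-degrees in $\cN_\nu$ are at least $\binom{\nu+2}2+1$. The part of $z$-degree $c$ in $\Ex^\nu\cE\otimes\Sym^2\cE$ is a sum of line bundles of degree at most $((\nu+2)D-ec)/d$, by the definition of the $\varepsilon_c$.
\end{proof}

\section{The Betti numbers of the two fibres}\label{sec:betti}

We begin with the columns of the table which we can compute for all $p$ and $m$. The argument is the degree count which Schreyer \cite{Sch89} applied to general curves of fixed gonality.

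\begin{theorem}\label{range}
Let $0\leq i<\frac{2(e-1)}d-\frac{d-1}2$. Then on every fibre of $\cX$
\[\beta_{i,i+2}=(g-2-i)\binom{g-d+1}{g-1-i},\]
and for every $j$ the number $\beta_{i,j}$ is the same on all fibres.
\end{theorem}

\begin{proof}
Put $n=g-2-i$. The hypothesis reads
\[n>n_0:=\frac{(d-1)e}2-\frac{2(e-1)}d-2.\]
The difference between $n_0$ and the bound in Proposition \ref{reduction} is
\[\frac{(d-2)e-2d+2+(d-3)(d+2)}{d},\]
which is non-negative because $e>d\geq3$. So that proposition applies.

Let $\psi(\nu)$ be the sum of $\nu$ and the bound in Lemma \ref{degrees}. For $\nu\leq d-4$ we have $\psi(\nu+1)-\psi(\nu)=((d-3-\nu)e-1)/d>0$, and $\psi(d-4)=n_0-1$. Hence $H^0(\cN_\nu(\nu-n+1))=0$ for all $\nu$, and Lemma \ref{filtration} gives $H^0(\cW_{n-1})=0$. Thus $a_n=n\binom r{n+1}$ over every field. Both assertions now follow from Theorem \ref{main}(ii) and Theorem \ref{classical}.
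\end{proof}

For $d\leq5$ we define two lists of integers $\mathbf b$ and $\mathbf b'$:
\[
\begin{array}{c|c|c|c}
d&e&\mathbf b&\mathbf b'\\\hline
3&\text{any}&\text{empty}&\text{empty}\\
4&\text{any}&e-3&\text{empty}\\
5&5w-1&6w-4,\ 5w-4,\ 4w-4&8w-6,\ 7w-6\\
5&5w-2&6w-6,\ 5w-5,\ 4w-5&8w-8,\ 7w-8\\
5&5w-3&6w-7,\ 5w-6,\ 4w-6&8w-10,\ 7w-9\\
5&5w-4&6w-8,\ 5w-7,\ 4w-6&8w-11,\ 7w-10
\end{array}
\]
Writing $x_+=\max(x,0)$, we put
\[\alpha_n=\sum_{b\in\mathbf b'}(b-n+3)_+,\qquad\gamma_n=\sum_{b\in\mathbf b}(n-b-2)_+.\]

\begin{theorem}\label{five}
Let $d=\min(p,m)\leq5$ and $r=g-d+1$. On every fibre of $\cX$, and for all $n\geq\lfloor g/2\rfloor$,
\[a_n=n\binom r{n+1}+\binom r{n-1}\sum_{b\in\mathbf b}(b-n+2)_++E_{n-1}(r,\alpha_n,\gamma_n).\]
Consequently all fibres have the same Betti table, the $R$-modules $\Tor_i^S(\cA,R)$ are free, and the minimal free resolution of $\cA$ specializes to the minimal free resolution of every fibre.
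\end{theorem}

Two lemmas are needed. The first explains the two lists.

\begin{lemma}\label{splitting}
For $d\leq5$ we have $\cN_0\cong\bigoplus_{b\in\mathbf b}\cO(b)$ and $\cN_1\cong\bigoplus_{b\in\mathbf b'}\cO(b)$.
\end{lemma}

\begin{proof}
The empty lists are covered by Lemma \ref{degrees}. The sheaf $\cN_\nu$ is saturated in $\Ex^\nu\cE\otimes\Sym^2\cE$ and is the sum of its parts of fixed $z$-degree. For $d=4$, the generic stalk of $\cN_0$ is spanned by $y_0y_2-y_1^2$. So $\cN_0$ has degree $\min(\varepsilon_0+\varepsilon_2,2\varepsilon_1)=e-3$.

For $d=5$, the generic stalks of $\cN_0$ and $\cN_1$ have the bases
\begin{gather}
Q_0=y_1y_3-y_2^2,\qquad Q_1=y_1y_2-y_0y_3,\qquad Q_2=y_0y_2-y_1^2,\nonumber\\
\sum_{c=0}^2y_c\otimes Q_c,\qquad\sum_{c=0}^2y_{c+1}\otimes Q_c.\label{HB}
\end{gather}
In each basis the $z$-degrees are distinct. Hence $\cN_0=\bigoplus\cO(b_c)Q_c$, where
\[b_0=\min(\varepsilon_1+\varepsilon_3,2\varepsilon_2),\quad b_1=\min(\varepsilon_1+\varepsilon_2,\varepsilon_0+\varepsilon_3),\quad b_2=\min(\varepsilon_0+\varepsilon_2,2\varepsilon_1),\]
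and the summands of $\cN_1$ have degrees $\min_c(\varepsilon_c+b_c)$ and $\min_c(\varepsilon_{c+1}+b_c)$. For $e=5w-1,\ldots,5w-4$, the vector $(\varepsilon_0,\ldots,\varepsilon_3)$ is $(4w,3w,2w,w)$ minus, respectively,
\[(2,2,2,2),\qquad(3,3,2,2),\qquad(4,3,3,2),\qquad(5,4,3,2).\]
Substitution gives the table.
\end{proof}

Let $d=5$ and $i\geq1$. Lemmas \ref{filtration} and \ref{degrees} give an exact sequence
\begin{equation}\label{extension}
0\longrightarrow\Ex^iU\otimes\cN_0(-i)\longrightarrow\cW_i\longrightarrow\Ex^{i-1}U\otimes\cN_1(1-i)\longrightarrow0.
\end{equation}

\begin{lemma}\label{connecting}
Put $A=H^0(\cN_1(1-i))$ and $G=H^1(\cN_0(-i))$. The connecting homomorphism of (\ref{extension}) is the map $\Phi_i$ attached to a map $\rho:A\to U\otimes G$ which satisfies the hypothesis of Proposition \ref{rank}.
\end{lemma}

\begin{proof}
The sequence $0\to\cM\otimes\cN_0\to\cW_1\to\cN_1\to0$ is obtained by tensoring (\ref{evaluation}) with $\cN_0$ and pulling back along $\cN_1\subseteq\cE\otimes\cN_0$. Let $\rho$ be the connecting homomorphism of its twist by $\cO(1-i)$. Exterior multiplication $\Ex^{i-1}\cM\otimes\cW_1\to\cW_i$ maps this sequence, tensored with $\Ex^{i-1}\cM$, to (\ref{extension}). It induces the identity on the quotients, and the product $\Ex^{i-1}U\otimes U\to\Ex^iU$ on the subbundles. So the connecting homomorphism of (\ref{extension}) is $\Phi_i$.

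By Serre duality, a non-zero $\eta\in G^*$ is a non-zero morphism $\cN_0(-i)\to\cO(-2)$. By naturality of connecting homomorphisms, $(1\otimes\eta)\rho$ is the composite
\[H^0(\cN_1(1-i))\to H^0(\cE\otimes\cN_0(1-i))\xrightarrow{\ \eta\ }H^0(\cE(-1))\to H^1(\cM(-1))=U.\]
The last arrow is bijective, since $\cO(-1)$ has no cohomology. It therefore suffices to show that $\cN_1(1-i)\to\cE(-1)$ is injective at the generic point. There the values $\eta_c=\eta(Q_c)\in\kappa(u)$ are not all zero. The two elements (\ref{HB}) map to
\[\eta_0y_0+\eta_1y_1+\eta_2y_2\qquad\text{and}\qquad\eta_0y_1+\eta_1y_2+\eta_2y_3,\]
and these are linearly independent over $\kappa(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
For $d=3,4,5$ the bound in Proposition \ref{reduction} equals $0$, $(e-3)/2$ and $e-14/5$, while $\lfloor g/2\rfloor$ is at least $1$, $(e-1)/2$ and $e-1$. So the proposition applies to every $n\geq\lfloor g/2\rfloor$.

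Put $i=n-1$. By Lemma \ref{splitting},
\[h^0(\cN_0(-i))=\sum_{b\in\mathbf b}(b-n+2)_+,\qquad h^1(\cN_0(-i))=\gamma_n,\qquad h^0(\cN_1(1-i))=\alpha_n.\]
If $d\leq4$, then $\cW_i=\Ex^iU\otimes\cN_0(-i)$ and $\alpha_n=0$, and the formula follows. If $d=5$, the cohomology sequence of (\ref{extension}) gives
\[h^0(\cW_i)=\binom ri\,h^0(\cN_0(-i))+\dim\ker\Phi_i.\]
The last term equals $E_i(r,\alpha_n,\gamma_n)$ by Lemma \ref{connecting} and Proposition \ref{rank}.

The formula thus holds for the monomial curve over every field, and by Theorem \ref{main}(ii) it holds on every fibre of $\cX$. By Theorem \ref{classical} all fibres have the same table.

Finally, let $\mathbf F$ be the minimal graded free resolution of $\cA$ over $S$. Then $\mathbf F\otimes_SR$ is a complex of free $R$-modules of graded ranks $\beta_{i,j}(\mathbb F_p)$. Over the fraction field of $R$ its homology has dimensions $\beta_{i,j}(\mathbb Q)$. These numbers agree, so its differentials vanish. Hence $\Tor^S_i(\cA,R)$ is free and the differentials of $\mathbf F$ have entries in $S_+$. As $\cA$ is free over $R$, the restriction of $\mathbf F$ to any fibre is a resolution, and it is minimal.
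\end{proof}

\begin{example}
Let $p=5$ and $m=7$, so that $g=12$, $r=8$, $\mathbf b=(5,4,2)$ and $\mathbf b'=(6,5)$. Then
\[a_6=48+56+E_5(8,5,2)=342,\qquad a_7=7+E_6(8,3,4)=63,\qquad a_8=a_9=0.\]
Hence the curve $X^5-X=x^{-7}$ and its lift both have linear strand
\[(a_1,\ldots,a_7)=(45,\,231,\,550,\,756,\,672,\,342,\,63).\]
\end{example}

\end{document}
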